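\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\title{A necessary and sufficient condition for the giant component law in multi-type binomial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the $k$-type binomial random graph has a unique giant component of the size predicted by its branching process. The number $k$ of types is fixed, while the sizes of the types and the edge probabilities are arbitrary. The prediction is correct if and only if large finite trees of the branching process carry negligible mass and no cut of bounded conductance splits the predicted giant. The same holds when vertices are counted with weights depending on their types.

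In particular, if all expected degrees are $1+\varepsilon+o(\varepsilon)$ with $\varepsilon\to0$, we obtain explicit optimal conditions for a unique largest component of size $(2+o(1))\varepsilon n$. For $k=2$ we find the exact range in which the conclusion of a theorem of Kang, Koch and Pach\'on holds. It is larger than the known range, and its boundary involves a logarithm.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that a random graph on $n$ vertices acquires a component of linear size when its average degree passes $1$. Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc} located the point at which this component separates from the others. If the average degree is $1+\varepsilon$, where $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then with high probability (\emph{whp}) one component has $(2+o(1))\varepsilon n$ vertices and the others are much smaller. The condition $\varepsilon^3n\to\infty$ is also necessary. The factor $2\varepsilon$ is asymptotically the survival probability of a branching process.

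Bollob\'as, Janson and Riordan~\cite{BJR} proved that branching processes also describe components of linear size in a very general inhomogeneous model. Less is known about the \emph{weakly} supercritical regime, especially when the parameters degenerate: some types may be rare, some may be almost disconnected from the others, and some may have unbounded degrees. Kang, Koch and Pach\'on~\cite{KKP} gave a sufficient condition for two types with nearly equal expected degrees. They noted that it might not be optimal, and raised the problem of treating more types and unequal degrees.

In this paper we give a necessary and sufficient condition for any fixed number of types, with no assumption on the other parameters (Theorem~\ref{main}). We then make it explicit in the setting of~\cite{KKP} (Theorems~\ref{rows} and~\ref{two}).

The proof uses neither sprinkling nor a spectral gap. We represent component sizes as the solution of a random system of $k$ equations, and show that the relative error of the branching process approximation has expected Dirichlet energy $O(k)$, whatever the parameters are.

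\section{Model and main results}

We first define the model and the quantities in our criterion. We then state the results, outline the proof and discuss related work.

\subsection{Multi-type binomial random graph model}

Let $\mathbf n=(n_1,\dots,n_k)$ be a vector of positive integers with sum $n$, and let $P=(p_{i,j})\in[0,1)^{k\times k}$ be symmetric. The graph $G_k(\mathbf n,P)$ has a set $V_i$ of $n_i$ vertices of each type $i\in[k]$. Two vertices of types $i$ and $j$ are adjacent with probability $p_{i,j}$, independently of the other pairs. We write $\C_v$ for the component of $v$, $\LL_r$ for the $r$-th largest component, and $L_r=|\LL_r|$. Put
\[
\mu_{i,j}=p_{i,j}n_j,\qquad a_{i,j}=-\log(1-p_{i,j}),\qquad A=(a_{i,j}).
\]

Let $\T^i$ be the branching process with a root of type $i$ in which an individual of type $j$ has independent $\mathrm{Po}(a_{j,l}n_l)$ numbers of children of the types $l\in[k]$. We regard it as a rooted tree, and $Y_l(\T)$ is the number of individuals of type $l$ in a tree $\T$. Let $\rho_i$ be the survival probability of $\T^i$. We set
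\[
x_i=n_i\rho_i,\qquad \tau_i=\sum_ja_{i,j}x_j,\qquad\text{so that}\quad 1-\rho_i=e^{-\tau_i}.
\]

A \emph{weight} is a vector $f\in[0,\infty)^k$. The weight $f(U)$ of a finite set of vertices or individuals is obtained by counting $f_i$ for each member of type $i$. Infinite trees always have weight $\infty$. Let $W_1\ge W_2$ be the two largest component weights, with $W_2=0$ for a connected graph. Thus $W_r=L_r$ for $f=(1,\dots,1)$. Define
\[
\theta=\sum_if_ix_i,\qquad B(L)=\sum_if_in_i\,\Prob\big(L\le f(\T^i)<\infty\big).
\]
These are the predicted weight of the giant and the mass of the finite trees of weight at least $L$.

An individual is \emph{immortal} if it has infinitely many descendants. On survival there is almost surely a first individual with at least two immortal children. We call it the \emph{fork}, and we call the path from the root to the fork the \emph{stem}. If $\theta>0$, let $\Prob_*$ be the law obtained by choosing the type $i$ with probability $f_ix_i/\theta$ and conditioning $\T^i$ to survive. For $I\subset[k]$ put
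\[
\nu(I)=\Prob_*(\text{the type of the fork lies in }I),\qquad
c(I)=\sum_{i\in I,\,j\notin I}c_{i,j},\qquad c_{i,j}=x_ia_{i,j}x_j .
\]
We write $\nu_i=\nu(\{i\})$. These numbers can be computed from the survival probabilities by solving a linear system, see~\eqref{nu}.

All asymptotic statements refer to a sequence of parameters $(\mathbf n,P,f)$ with $k$ fixed. The symbols $O_p$ and $o_p$ denote bounds in probability, and $\asymp$ denotes equality up to constant factors. The letter $C$ denotes absolute constants. We often pass to subsequences along which given quantities converge in $[0,\infty]$.

\subsection{Main results}

\begin{theorem}\label{main}
Fix $k$, and consider any sequence of parameters $(\mathbf n,P,f)$ with $\theta>0$. Then
\begin{equation}\label{law}
W_1=(1+o(1))\theta\quad\text{and}\quad W_2=o(\theta)\qquad\text{whp}
\end{equation}
if and only if both of the following conditions hold:
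\begin{align}
B(\delta\theta)&=o(\theta)&&\text{for every constant }\delta>0,\tag{B}\label{B}\\
\nu(I)\,\nu([k]\setminus I)&=o\big(1+c(I)\big)&&\text{for every }I\subset[k].\tag{C}\label{Cut}
\end{align}
In that case the heaviest component $\G$ satisfies $\sum_if_i\big||\G\cap V_i|-x_i\big|=o_p(\theta)$.
\end{theorem}

Condition~\eqref{B} takes the place of $\varepsilon^3n\to\infty$, and Condition~\eqref{Cut} takes the place of irreducibility. The weight $f_i=1/x_i$ gives a statement about every type separately.

\begin{corollary}\label{types}
Fix $k$ and suppose that $\rho_i>0$ for all $i$. The statement
\begin{equation}\label{typelaw}
|\LL_1\cap V_i|=(1+o(1))x_i,\quad \max_{r\ge2}|\LL_r\cap V_i|=o(x_i)\qquad\text{whp, for all }i,
\end{equation}
holds if and only if~\eqref{Cut} holds for $f_i=1/x_i$ and, for all $i$ and all constants $\delta>0$,
\begin{equation}\label{Bi}
\Prob\big(\T^i\text{ is finite and }Y_i(\T^i)\ge\delta x_i\big)=o(\rho_i).
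\end{equation}
In particular, \eqref{typelaw} holds whenever
\begin{equation}\label{easy}
\sum_in_i\rho_i^3\to\infty\qquad\text{and}\qquad c(I)\to\infty\quad\text{for all }\emptyset\ne I\subsetneq[k].
\end{equation}
\end{corollary}

Next we consider the regime studied in~\cite{KKP}, where
\begin{equation}\label{rowsum}
0<\varepsilon=o(1)\qquad\text{and}\qquad\sum_j\mu_{i,j}=1+\varepsilon+o(\varepsilon)\quad\text{for all }i.
\end{equation}

\begin{theorem}\label{rows}
Fix $k$, and assume~\eqref{rowsum} and $\varepsilon\min_in_i\to\infty$. Let $n_I=\sum_{i\in I}n_i$. Then whp $L_1=(2+o(1))\varepsilon n$ and $L_2=o(\varepsilon n)$ if and only if $\varepsilon^3n\to\infty$ and
\[
\frac{n_I(n-n_I)}{n^2}=o\Big(1+\varepsilon^2\sum_{i\in I,\,j\notin I}n_in_jp_{i,j}\Big)\qquad\text{for every }I\subset[k].
\]
\end{theorem}

For $k=2$ and $n_1\ge n_2$, the main theorem of~\cite{KKP} states that~\eqref{rowsum} and
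\begin{equation}\label{old}
\varepsilon^3n_2\min\{1,\mu_{2,1}/\varepsilon\}\to\infty
\end{equation}
imply that whp
\begin{equation}\label{twolaw}
|\LL_1\cap V_i|=(2+o(1))\varepsilon n_i,\quad\max_{r\ge2}|\LL_r\cap V_i|=o(\varepsilon n_i)\qquad\text{for }i\in\{1,2\}.
\end{equation}
The optimal form of that theorem is as follows.

\begin{theorem}\label{two}
Let $k=2$ and $n_1\ge n_2$, assume~\eqref{rowsum}, and put $\omega=\varepsilon\mu_{2,1}(\varepsilon+\mu_{2,1})n_2$. Then~\eqref{twolaw} holds whp if and only if
\begin{equation}\label{new}
\varepsilon^3n\to\infty,\qquad\omega\to\infty,\qquad
\omega\,\frac{\log(2+1/\mu_{2,2})}{\log(2+\mu_{2,1}/\varepsilon)}\to\infty .
\end{equation}
The last expression is read as $\infty$ when $\mu_{2,2}=0$.
\end{theorem}

\begin{remark}
If $\mu_{2,1}=O(\varepsilon)$, then~\eqref{new} is equivalent to~\eqref{old}, which is therefore necessary in this range. If $\mu_{2,1}$ and $\mu_{2,2}$ are bounded away from $0$, then~\eqref{old} requires $n_2\gg\varepsilon^{-3}$. The true requirement is $n\gg\varepsilon^{-3}$ and $n_2\gg\varepsilon^{-1}\log(1/\varepsilon)$. For the example $n_2=\sqrt\varepsilon\,n_1$, $\mu_{2,1}=1$ from~\cite{KKP}, the range grows from $\varepsilon\gg n^{-2/7}$ to $\varepsilon\gg n^{-1/3}$.
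\end{remark}

\subsection{Proof sketch of Theorem~\ref{main}}

In Section~\ref{sec:bp} we show that~\eqref{B} forces the stem to contain only $o_p(\sqrt{x_i})$ individuals of type $i$ before the fork. In the graph, the vertices of type $i$ cause relative fluctuations of order at most $x_i^{-1/2}$. These add up along the stem, so their total effect is small.

In Section~\ref{sec:mark} we mark vertices at random and count the vertices in components containing a mark. We prove an energy bound for these counts. It implies that the branching process predicts the expected weight in components of weight at least $L$ up to an additive error $O(kL)$, if $L$ may be changed by a factor $2$.

In Section~\ref{sec:proof} we group the types into classes joined by diverging conductances $c_{i,j}$. Under~\eqref{B}, each class $K$ produces a component of weight at least $(\nu(K)-o(1))\theta$, which gives sufficiency. The additive error bound shows that~\eqref{B} is necessary, and a correlation inequality does the same for~\eqref{Cut}. The other results are deduced in Section~\ref{sec:weak}.

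\subsection{Related work}

The closest earlier result is that of~\cite{KKP}, which builds on a method of Bollob\'as and Riordan~\cite{BR}. The theory in~\cite{BJR} determines $L_1$ up to $o_p(n)$ for a limiting kernel, and Clancy~\cite{Cl} proved a central limit theorem in the strictly supercritical finite-type case. In the weakly supercritical regime, Do, Erde, Kang and Missethan~\cite{DEKM} studied balanced bipartite graphs, and van der Hofstad, Janson and Luczak~\cite{HJL} studied the configuration model. The critical window for finitely many types is treated in~\cite{BBSW,HS}, and for weakly coupled types in~\cite{KL}. We know of no earlier criterion that covers arbitrary parameters.

Several of our tools are borrowed. The random marks are the ghost field of percolation theory, see~\cite{AB}. The threshold construction in Lemma~\ref{sellke} is due to Sellke~\cite{Sel}, and the identity in that lemma is the Wald identity of Ball~\cite{Ball}. Final sizes of the corresponding multi-type epidemics were studied by Scalia-Tomba~\cite{ST}. The tree-splitting argument in Section~\ref{sec:nec} follows Hutchcroft~\cite{Hut}. In the same section we use an inequality of van den Berg, H\"aggstr\"om and Kahn~\cite{BHK}.

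\section{Multi-type branching processes}\label{sec:bp}

If $\rho_i>0$ and $\rho_j=0$, then $a_{i,j}=0$. In this section we may therefore consider only the types with $\rho_i>0$. For these we put
\[
b_i=1-\frac{\tau_i}{e^{\tau_i}-1}\in(0,1),\qquad d_i=x_i(e^{\tau_i}-1),\qquad\kappa_i=b_id_i=x_i(e^{\tau_i}-1-\tau_i).
\]
We have $b_i\le\tau_i/2$ and $\kappa_i\ge x_i\tau_i^2/2\ge n_i\rho_i^3/2$. Moreover $\kappa_i\to\infty$ implies $n_i\tau_i^3\to\infty$.

\subsection{Dual processes and the stem}

An individual of type $i$ has independent $\mathrm{Po}(a_{i,j}x_j)$ and $\mathrm{Po}(a_{i,j}(n_j-x_j))$ numbers of immortal and mortal children of type $j$. Hence $\T^i$ conditioned to be finite is the \emph{dual process} $\D^i$, with offspring means $a_{i,j}(n_j-x_j)$.

The \emph{bush} of an immortal individual consists of that individual, its mortal children and their descendants. Given the tree of immortal individuals, the bushes are independent dual processes. The types along the stem form a Markov chain. From $i$ it moves to $j$ with probability $c_{i,j}/d_i$. With the remaining probability $b_i=\kappa_i/d_i$ the current individual is the fork, and we send the chain to an absorbing state $\partial$. Thus it is the random walk on a network with conductances $c_{i,j}$ between types and $\kappa_i$ between $i$ and $\partial$.

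Let $N_i$ be the number of stem individuals of type $i$, and let $N_i^\circ$ be the same number with the fork excluded. For $z$ on the stem, let $U_z$ be the union of the bushes of $z$ and its ancestors. We write $\Prob_{*j}$ for the law of $\T^j$ conditioned to survive.

\begin{lemma}\label{paths}
Let $\Phi\ge0$ be a function of the type counts of a finite tree, and let $\Sigma_i$ be the sum of $\Phi(U_z)$ over the stem individuals $z$ of type $i$. Put $M_{j,i}=\E[Y_i(\T^j)\Phi(\T^j);\,\T^j\text{ finite}]$. Then
\begin{equation}\label{ident}
n_jM_{j,i}=n_iM_{i,j},\qquad\rho_j\,\E_{*j}\Sigma_i=(e^{\tau_i}-1)M_{j,i},
\end{equation}
and
\begin{equation}\label{ident2}
\theta\,\E_*\Sigma_i=x_i\,\E\big[f(\D^i)\Phi(\D^i)\big].
\end{equation}
\end{lemma}

\begin{proof}
Sum over the individuals $z$ whose line of ancestry has types $j=j_0,\dots,j_r=i$. By the Mecke formula for Poisson variables, this gives a factor $\prod_{l<r}a_{j_l,j_{l+1}}n_{j_{l+1}}$ and a path whose members carry independent copies of $\T^{j_0},\dots,\T^{j_r}$. The whole tree is finite exactly when all these copies are finite. So the contribution to $n_jM_{j,i}$ is
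\[
\prod_{l<r}a_{j_l,j_{l+1}}\prod_{l\le r}n_{j_l}(1-\rho_{j_l})\cdot\E\,\Phi\big(\D^{j_0}\cup\dots\cup\D^{j_r}\big),
\]
with independent dual processes. This is invariant under reversing the path, which proves the first identity.

The individual $z$ is on the stem exactly when the last copy is infinite and the others are finite. This replaces one factor $1-\rho_i$ by $\rho_i$. Since $\rho_i/(1-\rho_i)=e^{\tau_i}-1$, the second identity follows. Multiplying it by $f_jn_j$, summing over $j$ and using the first identity gives~\eqref{ident2}.
\end{proof}

We have $\nu_i=b_i\E_*N_i$, and likewise $b_i\E_{*j}N_i\le1$. Taking $\Phi=1$ therefore gives
\begin{equation}\label{nu}
\nu_i=\frac{x_ib_ig_i}{\theta},\qquad\text{where}\quad g_i=\E f(\D^i)=f_i+\sum_ja_{i,j}(n_j-x_j)g_j,
\end{equation}
and
\begin{equation}\label{dualmean}
\E\big[Y_i(\T^j)/x_i;\,\T^j\text{ finite}\big]=\rho_j\,\frac{\E_{*j}N_i}{d_i}\le\frac{\rho_j}{\kappa_i}.
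\end{equation}

\subsection{Length of the stem}

\begin{lemma}\label{stem}
Assume~\eqref{B}. Then $N_i^\circ=o_p(\sqrt{x_i})$ under $\Prob_*$ for every type $i$ with $\rho_i>0$. If $\liminf\nu_i>0$, then $\kappa_i\to\infty$.
\end{lemma}

\begin{proof}
Scale $f$ so that $\theta=1$. If $\tau_i\to\infty$, then $\Prob_*(N_i^\circ\ge1)\le1-b_i\to0$ and $\kappa_i\to\infty$. So we may assume that $\tau_i$ is bounded.

Let $U=U_z$ for the last stem individual $z$ of type $i$, and let $U=\emptyset$ if $N_i=0$. We first show that $f(U)=o_p(1)$. Put $\alpha=(e^{\tau_i}-1)\Prob_{*i}(N_i=1)$. Whether a stem individual $z$ of type $i$ is the last one is independent of $U_z$. Hence the second identity in~\eqref{ident} gives
\begin{equation}\label{last}
\rho_j\,\E_{*j}[\Phi(U);\,N_i\ge1]=\E[\alpha Y_i(\T^j)\Phi(\T^j);\,\T^j\text{ finite}].
\end{equation}
For $\Phi=1$ this reads $\E[\alpha Y_i(\D^j)]=(e^{\tau_j}-1)\Prob_{*j}(N_i\ge1)$. If $j\ne i$, the probability is at most $1-b_j$, so that $\E[\alpha Y_i(\D^j)]\le\tau_j$.

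The bush of the fork belongs to $U$ only if the fork has type $i$. Also $\E_*N_j^\circ=\nu_j(1-b_j)/b_j$. Therefore
\[
\E_*[\alpha Y_i(U)]\le\frac{e^{\tau_i}-1}{b_i}\,\nu_i+\sum_{j\ne i}\frac{\tau_j^2}{e^{\tau_j}-1-\tau_j}\,\nu_j=O(1).
\]
Apply~\eqref{last} with $\Phi=\Ind\{f\ge\delta,\ \alpha Y_i\le M\}$, multiply by $f_jn_j$ and sum over $j$. Together with Markov's inequality this gives
\[
\Prob_*(f(U)\ge\delta)\le M\,B(\delta)+O(1/M)
\]
for all constants $\delta,M>0$. By~\eqref{B} we conclude that $f(U)=o_p(1)$.

Now let $\gamma=\E[1-e^{-f(\D^i)}]$. Given the stem, $U$ contains $N_i$ independent copies of $\D^i$. So $\E_*e^{-\gamma N_i}\ge\E_*e^{-f(U)}\to1$, which means that $\gamma N_i=o_p(1)$. On the other hand, \eqref{ident2} with $\Phi=e^{-f}$ gives
\[
\E_*\big[N_ie^{-f(U)}\big]\le x_i\,\E\big[f(\D^i)e^{-f(\D^i)}\big]\le x_i\gamma .
\]
Thus $N_i=O_p(x_i\gamma)$, and consequently $N_i^2=O_p(x_i)\cdot\gamma N_i=o_p(x_i)$.

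Finally, for every $r$ the probability that the fork is the $r$-th stem individual of type $i$ is at most $b_i$. Hence $\nu_i\le o(1)+\delta\sqrt{x_i}\,b_i$ for every constant $\delta>0$. If $\liminf\nu_i>0$, it follows that $\kappa_i\ge2x_ib_i^2\to\infty$.
\end{proof}

\section{Marked components}\label{sec:mark}

A Bernoulli variable with mean $p_{i,j}$ is dominated by a $\mathrm{Po}(a_{i,j})$ variable. Breadth-first search therefore gives the usual coupling
\begin{equation}\label{couple}
|\C_v\cap V_l|\le Y_l(\T^j)\qquad\text{for all }l,\text{ where }v\in V_j .
\end{equation}

Let $h$ be a weight. Mark each vertex of type $i$ independently with probability $1-e^{-h_i}$. A component is \emph{marked} if it contains a marked vertex. Given the graph, the components $\C$ are marked independently with probabilities $1-e^{-h(\C)}$. Let $X_i=X_i(h)$ be the number of vertices of type $i$ in marked components. With $\psi(t)=1-e^{-t}$, put
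\[
m_i=m_i(h)=n_i\,\E\,\psi(h(\T^i)),\qquad\sigma=h+Am .
\]
Then $m_i\ge x_i$, and $\E X_i\le m_i$ by~\eqref{couple}. Conditioning on the first generation gives $m_i=n_i\psi(\sigma_i)$.

\subsection{Threshold construction}

Give every vertex an independent exponential \emph{threshold} of mean $1$. Let $F_i(t)$ be the number of vertices of type $i$ with threshold at most $t$, and let $Z_i(t)=F_i(t)-n_i\psi(t)$.

\begin{lemma}[see \cite{Sel,Ball}]\label{sellke}
The vector $X$ can be realised as a function of the thresholds in such a way that, with $t=h+AX$,
\[
X_i=F_i(t_i)\qquad\text{and}\qquad\E\big[(n_i-X_i)e^{t_i}\big]=n_i\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Set $t^0=h$, $X_i^r=F_i(t_i^r)$ and $t^{r+1}=h+AX^r$. Given $X^0,\dots,X^r$, each of the remaining $n_i-X_i^r$ vertices of type $i$ is counted in the next step independently with probability $\psi(t_i^{r+1}-t_i^r)$. The vertices within distance $r$ of the marked vertices obey the same rule. Furthermore, this rule makes $(n_i-X_i^r)e^{t_i^r}$ a martingale with mean $n_i$. The sequences are constant from step $n+1$ on, and we take $X$ to be the final value.
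\end{proof}

In the rest of this subsection we consider one type and drop its index. The process $e^tZ(t)$ is a martingale and $Z(t)/\psi(t)$ is a reverse martingale. Doob's inequality gives
\begin{equation}\label{doob}
\E\sup_{t\le s}Z(t)^2\le Cn\psi(s),\qquad\E\sup_{t\ge s}Z(t)^2\le\frac{4ne^{-s}}{\psi(s)}\qquad(s>0),
\end{equation}
and also $\E\sup_{t\le s}Z(t)^4\le C(ns+n^2s^2)$ for $s\le8$.

\begin{lemma}\label{one}
Let $n\ge1$, $\sigma>0$ and $m=n\psi(\sigma)$. For $t\ge0$ put
\[
y=\frac{F(t)}m-1,\qquad w=\frac t\sigma-1,\qquad H(t)=\frac{m\sigma}4\,(y-w)(3y+w).
\]
\begin{enumerate}[(i)]
\item We have $\E\sup_{t\ge0}H(t)_+\le C$.
\item If $n\sigma^3\to\infty$ and $\gamma>0$ is constant, then $\sup\{H(t):\gamma\le F(t)/m\le1-\gamma\}$ tends to $-\infty$ in probability. Here $\sup\emptyset=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=\bar y+z$, where $z=Z(t)/m$ and $\bar y=\psi(t)/\psi(\sigma)-1$. Then $\bar y=(1-\vartheta)w$, where
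\[
0\le1-\vartheta=\frac{\int_0^1e^{-(1-s)t}e^{-s\sigma}\,ds}{\int_0^1e^{-s\sigma}\,ds}\le\int_0^1e^{-(1-s)t}\,ds\le1-\frac{\psi(t)}2 .
\]
The two upper bounds follow from Chebyshev's integral inequality and from convexity.

The polynomial $q(y)=(y-w)(3y+w)/4$ is non-positive between its roots $w$ and $-w/3$. The point $\bar y$ lies between them, at distance at least $\psi(t)|w|/3$ from both. Also $|q'(\bar y)|\le|w|$, so that $q(y)\le|zw|+z^2$. Writing $\ell=\sigma/\psi(\sigma)\le1+\sigma$ and $Z=Z(t)$, we obtain for $t>0$
\begin{equation}\label{Hbound}
H(t)\le\Big(\frac{\ell Z^2}n+|Z|\,|t-\sigma|\Big)\Ind\Big\{|Z|>\frac{n\psi(t)|t-\sigma|}{3\ell}\Big\}\le\frac{4\ell Z^2}{n\psi(t)} .
\end{equation}
Note that $H(0)=0$.

\emph{Proof of (i) for $\sigma\ge4$.} By~\eqref{doob} and~\eqref{Hbound}, the range $t\ge\sigma/2$ contributes at most $C\sigma e^{-\sigma/2}$. Let $t<\sigma/2$ and $H(t)>0$. Since $y\le1/\psi(\sigma)-1<1/6<-w/3$, we must have $y<w$. Hence $j=F(t)$ satisfies $j<nt/\sigma\le\min\{n/2,nt/4\}$, and
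\[
H(t)\le m\sigma(w-y)\le nt .
\]
The $(j+1)$-st smallest threshold exceeds $t$. It equals $\sum_{l=0}^jE_l/(n-l)$, where the $E_l$ are independent exponential variables of mean $1$. With $\Gamma_j=E_0+\dots+E_j$ we get $4j<nt<2\Gamma_j$. So $H(t)\le\sum_{j\ge0}2\Gamma_j\Ind\{\Gamma_j>2j\}$. The expectation of this sum is a finite constant, by Chernoff's bound.

\emph{Proof of (i) for $\sigma<4$.} Now $\ell\le5$. By~\eqref{doob} and~\eqref{Hbound}, the ranges $\sigma/2\le t\le2\sigma$ and $t\ge8$ contribute at most $C$. So does the term $\ell Z^2/n$ over all $t$.

Any remaining $t>0$ lies in $(s/2,s]$ for some $s\in\{8,4,2,1,\frac12,\dots\}$. Put $D_s=\max\{s,\sigma\}$ and $Z_s^*=\sup_{t\le s}|Z(t)|$. Then $D_s/4\le|t-\sigma|\le D_s$, so the other term in~\eqref{Hbound} is at most
\[
R_s=D_sZ_s^*\,\Ind\{Z_s^*\ge nsD_s/C\}.
\]
Let $\alpha_s=nsD_s^2$. The second moment bound gives $\E R_s\le C\sqrt{\alpha_s}$. If $\alpha_s\ge1$, then $ns\ge1/64$, and the fourth moment bound gives
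\[
\E R_s\le\frac{CD_s(ns)^2}{(nsD_s)^3}=\frac C{\alpha_s}.
\]
Since $\alpha_{s/2}\le\alpha_s/2$, we have $\sum_s\E R_s\le C$.

\emph{Proof of (ii).} Consider the $t$ with $\gamma\le F(t)/m\le1-\gamma$. If $\sigma\to\infty$, then whp $F(\gamma\sigma/2)>(1-\gamma)n$ by Markov's inequality. All our $t$ then satisfy $t<\gamma\sigma/2$, so that $y-w\ge\gamma/2$ and $3y+w\le-3\gamma$. The claim follows because $m\sigma\to\infty$.

If $\sigma$ is bounded, then $\sup_{t\le\sigma}|z|=O_p(m^{-1/2})=o_p(\sigma)$. So whp all our $t$ satisfy $t<\sigma$ and $-1+\gamma/2\le\bar y\le-\gamma/2$. This gives $\psi(t)\ge\gamma\psi(\sigma)/2$ and $w\le-\gamma/2$. Hence
\[
y-w=\vartheta|w|+z\ge\gamma^2\psi(\sigma)/8-o_p(\sigma),\qquad 3y+w\le-3\gamma .
\]
The claim follows because $\psi(\sigma)\asymp\sigma$ and $m\sigma^2\asymp n\sigma^3\to\infty$.
\end{proof}

\subsection{Comparison with the branching process}

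If $m_i=0$, then $h_i=0$ and $X_i=0$ almost surely. We omit these types. For the others put $y_i=X_i/m_i-1$, and define the \emph{energy}
\[
\En=\sum_ih_im_iy_i^2+\sum_{i<j}m_ia_{i,j}m_j(y_i-y_j)^2 .
\]

\begin{lemma}\label{energy}
For all $k$, $\mathbf n$, $P$ and $h$ we have
\begin{equation}\label{two-bounds}
\E\,\En\le Ck\qquad\text{and}\qquad\sum_ih_i(m_i-\E X_i)\le Ck .
\end{equation}
Moreover, if $k$ is fixed and $\kappa_i\to\infty$, then for every constant $\gamma>0$
\begin{equation}\label{gap}
\Prob(\gamma\le X_i/m_i\le1-\gamma)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Realise $X$ as in Lemma~\ref{sellke}. Put $\pi_i=m_i\sigma_i$, $Q_{i,j}=a_{i,j}m_j/\sigma_i$ and $w_i=t_i/\sigma_i-1$. Products and quotients of vectors are taken coordinatewise. We have $Q\Ind=\Ind-h/\sigma$, and $Q$ is self-adjoint for the inner product $\langle u,v\rangle=\sum_i\pi_iu_iv_i$. Thus its spectrum lies in $[-1,1]$. Since $t-\sigma=A(X-m)$, we get
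\[
w=Qy,\qquad\En=\langle y,y-w\rangle,\qquad\|y-w\|^2\le2\En .
\]
Let $H_i$ be the function of Lemma~\ref{one} for $n_i$, $\sigma_i$ and $F_i$. Then
\[
0\le\tfrac12\En\le\langle y,y-w\rangle-\tfrac14\|y-w\|^2=\sum_iH_i(t_i).
\]
Lemma~\ref{one}(i) gives the first bound in~\eqref{two-bounds}. For fixed $k$ it also gives $H_i(t_i)\ge-\sum_{j\ne i}H_j(t_j)\ge-O_p(1)$. As $\sigma_i\ge\tau_i$, Lemma~\ref{one}(ii) now implies~\eqref{gap}.

It remains to prove the second bound in~\eqref{two-bounds}. Put $\beta_i=1-\sigma_i/(e^{\sigma_i}-1)$. The map $\varphi\mapsto h/\sigma+Q((1-\beta)\varphi)$ is a contraction of the unit cube in the maximum norm. Let $\varphi$ be its fixed point. Then
\begin{equation}\label{adjoint}
\sum_ih_i(m_i-X_i)=-\langle h/\sigma,y\rangle=\langle\varphi,(1-\beta)w-y\rangle .
\end{equation}
We claim that
\begin{equation}\label{source}
\pi_i\,\E[(1-\beta_i)w_i-y_i]\le C+C\pi_i\beta_i\,\E[y_i^2+w_i^2].
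\end{equation}
To see this, drop the index $i$ and put $\Delta=\sigma-t$. Recall that $n-m=ne^{-\sigma}$. The left-hand side equals $\sigma\E[m-X-(n-m)\Delta]$. By Lemma~\ref{sellke} we have $\E[(n-X)e^{-\Delta}]=n-m$. So the left-hand side equals $\sigma\E R$, where
\[
R=(n-X)(1-e^{-\Delta})-(n-m)\Delta\le(m-X)\Delta=\pi yw .
\]
If $\sigma\le1$, then $\sigma\le C\beta$ and~\eqref{source} follows. Let $\sigma>1$, so that $n\sigma\le C\pi\beta$. If $t\le\sigma/2$, then $R\le n\le4nw^2$. If $t>\sigma/2$, then
\[
R\le(m-X)\Delta\le ne^{-\sigma/2}\Delta^2+|Z(t)\Delta|\le Cnw^2+\sigma^2Z(t)^2/n .
\]
By~\eqref{doob} we get $\sigma\E R\le Cn\sigma\E w^2+C\sigma^3e^{-\sigma/2}$, which proves~\eqref{source}.

Finally we use the standard proof of Hardy's inequality. Let $\chi=\Ind-(1-\beta)\varphi$. Then $0<\chi_i\le1$ and $Q\chi=\Ind-\varphi$, so $\chi-Q\chi=\beta\varphi$. From $2y_iy_j\le y_i^2\chi_j/\chi_i+y_j^2\chi_i/\chi_j$ we get $\langle y,Qy\rangle\le\sum_i\pi_iy_i^2(Q\chi)_i/\chi_i$. Hence
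\[
\sum_i\pi_i\beta_i\varphi_iy_i^2\le\En,\qquad\sum_i\pi_i\beta_i\varphi_iw_i^2\le2\En+2\|y-w\|^2\le6\En .
\]
With~\eqref{source}, the expectation of~\eqref{adjoint} is at most $Ck+7C\,\E\,\En$. The first bound in~\eqref{two-bounds} completes the proof.
\end{proof}

Let $S_L$ be the total weight of the components $\C$ with $f(\C)\ge L$.

\begin{lemma}\label{compare}
For all $k$, $\mathbf n$, $P$, $f$ and $L>0$,
\[
\theta+B(2L)-CkL\le\E S_L\le\theta+B(L).
\]
\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{couple}. For the lower bound choose $v_i\in V_i$ and take $h=f/L$. In the coupling~\eqref{couple}, the second bound in~\eqref{two-bounds} reads
\[
\sum_if_in_i\,\E\big[e^{-f(\C_{v_i})/L}-e^{-f(\T^i)/L}\big]\le CkL .
\]
The integrand is non-negative. It is at least $e^{-1}-e^{-2}$ when $f(\C_{v_i})<L$ and $f(\T^i)\ge2L$. Since $\sum_if_in_i\Prob(f(\T^i)\ge2L)=\theta+B(2L)$, the lower bound follows.
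\end{proof}

\section{Large components: proof of Theorem~\ref{main}}\label{sec:proof}

We scale $f$ so that $\theta=1$. Passing to a subsequence, we assume that the set of types with $x_j>0$ is constant and that all $\nu_j$ and $c_{j,l}$ converge in $[0,\infty]$. Join two of these types if $c_{j,l}\to\infty$. The components of the resulting graph are called \emph{classes}.

\subsection{The giant of a class}

\begin{lemma}\label{giant}
Let $i$ be a type with $\kappa_i\to\infty$ and let $K$ be its class. There is a weight $h$, vanishing outside $i$, with the following properties.
\begin{enumerate}[(i)]
\item For every type $j$ we have $m_j(h)\le(1+o(1))x_j$.
\item For every $j\in K$ we have $X_j(h)=(1+o_p(1))x_j$.
\item Whp there is a marked component $\G$ such that $X_j(h)-|\G\cap V_j|=o_p(x_j)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $|\C\cap V_i|/x_i$ the \emph{share} of a component $\C$. Let $h_i=s/x_i$, and let $h_j=0$ for $j\ne i$. By~\eqref{dualmean},
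\begin{equation}\label{mclose}
x_j\le m_j\le(1+s/\kappa_i)x_j .
\end{equation}
Let $M>0$. We use~\eqref{couple} and~\eqref{dualmean}, treating infinite and finite trees separately. The expected number of vertices of type $j$ in marked components of share at most $M$ is at most
\begin{equation}\label{light}
s(M+1/\kappa_i)x_j .
\end{equation}
In the same way, the expected total share of the components of share greater than $M$ is at most $1+1/(M\kappa_i)$. For constant $M$, such a component therefore exists with probability at most $(1+o(1))/M$.

We claim that, for every constant $\gamma\in(0,1/2)$, whp no component has share in $[\gamma,1-\gamma]$. Suppose that along a subsequence there is such a component $\C$ with probability at least $\eta>0$. Choose first a large constant $M$ and then a small constant $s>0$. The two estimates above give $\Prob(X_i\ge\gamma x_i/2)\le\eta/2$. So with probability at least $\eta/2$, the component $\C$ exists and the other marked components have total share less than $\gamma/2$. Given the graph and the other marks, $\C$ is marked with probability at least $\psi(s\gamma)$. Thus
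\[
\Prob(\gamma\le X_i/x_i\le1-\gamma/2)\ge\psi(s\gamma)\eta/2 .
\]
Since $m_i\sim x_i$, this contradicts~\eqref{gap}. The claim follows.

The claim remains true if $\gamma\to0$ sufficiently slowly. Choose such a $\gamma$, and then choose $s\to\infty$ with $s(\gamma+1/\kappa_i)\to0$. Now~\eqref{mclose} gives (i). We have $\En=O_p(1)$, $h_im_i\ge s\to\infty$ and $m_ja_{j,l}m_l\ge c_{j,l}$. Hence $y_i=o_p(1)$, and then $y_j=o_p(1)$ for all $j\in K$. This proves (ii).

By~\eqref{light}, the marked components of share less than $\gamma$ contain $o_p(x_j)$ vertices of each type $j$. The other marked components therefore have total share $1+o_p(1)$. Whp each of them has share greater than $1-\gamma$, so there is exactly one. This proves (iii).
\end{proof}

\begin{lemma}\label{weight}
If~\eqref{B} holds, then the component $\G$ of Lemma~\ref{giant} satisfies
\[
\sum_jf_j\big(x_j-|\G\cap V_j|\big)_+\le1-\nu(K)+o_p(1).
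\]
In particular $f(\G)\ge\nu(K)-o_p(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{giant}(iii) we may replace $|\G\cap V_j|$ by $X_j$. We then realise $X$ as in Lemma~\ref{sellke}. For the types with $x_j>0$ put
\[
u_j=(1-X_j/x_j)_+,\qquad v_j=\sum_l\frac{a_{j,l}x_l}{\tau_j}u_l\in[0,1],\qquad\zeta_j=\sup_{t\le\tau_j}\frac{|Z_j(t)|}{x_j}.
\]
By~\eqref{doob} we have $\zeta_j=O_p(x_j^{-1/2})$. Since $t_j\ge\tau_j(1-v_j)$, we also have $X_j\ge n_j\psi(\tau_j(1-v_j))-x_j\zeta_j$. Hence
\begin{equation}\label{sub}
u_j\le\zeta_j+\frac{e^{\tau_jv_j}-1}{e^{\tau_j}-1}\le\zeta_j+b_j+(1-b_j)v_j=\zeta_j+b_j+\sum_l\frac{c_{j,l}}{d_j}u_l .
\end{equation}

Let $J_0,J_1,\dots$ be the chain of types along the stem under $\Prob_*$, independent of the thresholds. Put $u_\partial=1$ and $\zeta_\partial=0$, and condition on the thresholds. By~\eqref{sub}, the process $u_{J_r}+\sum_{l<r}\zeta_{J_l}$ is a submartingale. Fix $\eta>0$ and stop at the first $r$ for which $J_r\in K\cup\{\partial\}$ or $\sum_{l\le r}\zeta_{J_l}>\eta$. The chain stops in $K$ if the type of the fork lies in $K$ and $\sum_jN_j^\circ\zeta_j\le\eta$. Optional stopping therefore gives
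\[
\sum_jf_jx_ju_j\le\eta+\max_{j\in K}u_j+1-\nu(K)+\Prob_*\Big(\sum_jN_j^\circ\zeta_j>\eta\;\Big|\;\zeta\Big).
\]
The maximum is $o_p(1)$ by Lemma~\ref{giant}(ii), and the last term is $o_p(1)$ by Lemma~\ref{stem}. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Sufficiency}

Assume~\eqref{B} and~\eqref{Cut}. For every class $K$ the conductance $c(K)$ is bounded. By~\eqref{Cut}, some class $K$ therefore has $\nu(K)\to1$. It contains a type $i$ with $\lim\nu_i>0$, and $\kappa_i\to\infty$ by Lemma~\ref{stem}. Lemma~\ref{weight} gives a component $\G$ with
\begin{equation}\label{deficit}
\sum_jf_j(x_j-|\G\cap V_j|)_+=o_p(1).
\end{equation}
Fix $\delta\in(0,1)$. Whp $S_\delta\ge f(\G)\ge1-o_p(1)$, whereas $\E S_\delta\le1+o(1)$ by Lemma~\ref{compare} and~\eqref{B}. Hence $S_\delta=1+o_p(1)$. So $f(\G)=1+o_p(1)$, and whp no other component has weight at least $\delta$. This proves~\eqref{law}. Together with~\eqref{deficit} it also proves the last assertion of the theorem.

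\subsection{Necessity}\label{sec:nec}

Assume~\eqref{law}. We first prove~\eqref{B}. Eventually every vertex has weight less than $2$.

Consider a rooted tree of weight at least $4$ in the graph. Choose a vertex $v$, as far from the root as possible, whose strict descendants have total weight at least $2$. Each branch below $v$ has weight less than $4$. So some set of these branches has total weight in $[2,4)$. Together with $v$ they form a subtree of weight at least $2$. Delete these branches, keep $v$, and repeat. In this way a component of weight at least $4r$ yields $r$ edge-disjoint trees of weight at least $2$. The van den Berg--Kesten inequality~\cite{BK} bounds the probability that increasing events occur on disjoint edge sets by the product of their probabilities. Thus
\[
\Prob(W_1\ge4r)\le\Prob(W_1\ge2)^r ,
\]
and $W_1$ is uniformly integrable.

Fix $\eta\in(0,1)$. By~\eqref{law} we have $S_\eta=1+o_p(1)$. Given $\C_v$, the edges outside $\C_v$ keep their distribution. So the conditional probability that the other components contribute at least $2$ to $S_\eta$ is at most $\Prob(S_\eta\ge2)=o(1)$. Summing over $v$ gives
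\[
(1-o(1))\,\E S_\eta\le\E\sum_{\C:\,f(\C)\ge\eta}f(\C)\Ind\{S_\eta-f(\C)<2\}\le\E\min\{S_\eta,W_1+2\}\to1 .
\]
By Lemma~\ref{compare}, $\limsup B(\delta)\le Ck\eta$ whenever $2\eta\le\delta$. Letting $\eta\to0$ proves~\eqref{B}.

Now suppose that~\eqref{Cut} fails. Then there are a set $I$ with $c(I)=O(1)$ and types $i\in I$, $i'\notin I$ with $\lim\nu_i>0$ and $\lim\nu_{i'}>0$. By Lemma~\ref{stem} we may apply Lemma~\ref{giant} to both types. Let $h$ and $h'$ be the resulting weights, and use independent marks for them. Add a vertex $o$ joined to the vertices marked by $h$, and a vertex $o'$ joined to those marked by $h'$. Let $\mathcal A$ be the event that there is no path from $o$ to $o'$. On $\mathcal A$ the two components provided by Lemma~\ref{weight} are distinct, so $W_2\ge\min\{\nu_i,\nu_{i'}\}-o_p(1)$. It therefore suffices to bound $\Prob(\mathcal A)$ away from $0$.

For $\lambda\in[0,1]$, let $\Prob_\lambda$ be the law in which the edges between types $j\in I$ and $l\notin I$ have probability $\psi(\lambda a_{j,l})$. The other probabilities are unchanged. Then $\Prob_0(\mathcal A)=1$. By \cite[Theorem~1.4]{BHK}, in every random graph with independent edges,
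\[
\Prob_\lambda(o\leftrightarrow u,\ o'\leftrightarrow v\mid\mathcal A)\le\Prob_\lambda(o\leftrightarrow u\mid\mathcal A)\,\Prob_\lambda(o'\leftrightarrow v\mid\mathcal A).
\]
On the decreasing event $\mathcal A$, the event $o\leftrightarrow u$ agrees with the increasing event that $\C_u$ is marked by $h$. By Harris's inequality~\cite{Har}, the first factor is at most $m_j(h)/n_j$ for $u\in V_j$. The second factor is bounded in the same way.

An edge $uv$ is absent and pivotal for $\mathcal A$ exactly when $\mathcal A$ holds and $uv$ would join the components of $o$ and $o'$. Russo's formula and Lemma~\ref{giant}(i) thus give
\[
-\frac{d}{d\lambda}\log\Prob_\lambda(\mathcal A)\le\sum_{j\in I,\,l\notin I}a_{j,l}\big(m_j(h)m_l(h')+m_j(h')m_l(h)\big)\le(2+o(1))c(I).
\]
Hence $\Prob(\mathcal A)\ge e^{-(2+o(1))c(I)}$, which contradicts~\eqref{law}. This completes the proof of Theorem~\ref{main}.\qed

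\section{Weakly supercritical regime: proofs of Theorems~\ref{rows} and~\ref{two}}\label{sec:weak}

We begin with the general statement about separate types.

\begin{proof}[Proof of Corollary~\ref{types}]
Let $f_i=1/x_i$, so that $\theta=k$. By the last assertion of Theorem~\ref{main}, \eqref{typelaw} is equivalent to~\eqref{law}. Since $f_in_i=1/\rho_i$, Condition~\eqref{B} implies~\eqref{Bi}.

Conversely, let $\Phi_i=\Ind\{f\ge\delta k,\ Y_i/x_i\ge f/k\}$. Every finite tree of weight at least $\delta k$ has $\Phi_i=1$ for some $i$. The first identity in~\eqref{ident}, applied to $\Phi_i/Y_i$ with $0/0=0$, gives
\begin{align*}
\sum_jf_jn_j\,\E[\Phi_i(\T^j);\,\T^j\text{ finite}]&=n_i\,\E\big[(f\Phi_i/Y_i)(\T^i);\,\T^i\text{ finite}\big]\\
&\le\frac k{\rho_i}\,\Prob\big(\T^i\text{ finite},\ Y_i(\T^i)\ge\delta x_i\big).
\end{align*}
So~\eqref{Bi} implies~\eqref{B}.

Finally assume~\eqref{easy}. Then~\eqref{Cut} is immediate. The ratio $r_i=\E_{*i}N_i/d_i$ is the effective resistance between $i$ and $\partial$ in the network of Section~\ref{sec:bp}, see~\cite[Chapter~2]{LP}. By~\eqref{dualmean},
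\begin{equation}\label{resist}
\Prob\big(\T^i\text{ finite},\ Y_i(\T^i)\ge\delta x_i\big)\le\rho_ir_i/\delta,\qquad r_i\le1/\kappa_i .
\end{equation}
After passing to a subsequence, \eqref{easy} shows that all types form one class and that $\kappa_j\to\infty$ for some $j$. So each type is joined to $\partial$ by a path of at most $k$ edges whose conductances tend to infinity. Hence $r_i\to0$, and~\eqref{Bi} holds.
\end{proof}

Now assume~\eqref{rowsum} and $\varepsilon\min_in_i\to\infty$. Then $p_{i,j}\le2/n_j=o(\varepsilon)$, so $\sum_ja_{i,j}n_j=1+\varepsilon+o(\varepsilon)$. Comparison with the single-type Poisson processes whose means are the smallest and the largest row sum gives
\[
\rho_i\sim\tau_i\sim2\varepsilon,\qquad b_i\sim\varepsilon,\qquad c_{i,j}=(4+o(1))\varepsilon^2n_in_jp_{i,j}.
\]
The stem moves from $i$ to $j$ with probability $(1+o(1))\mu_{i,j}$. The dual offspring means $\lambda_{i,j}=a_{i,j}n_j(1-\rho_j)$ equal $(1+o(1))\mu_{i,j}$, and their row sums are $1-\varepsilon+o(\varepsilon)$.

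We need tail bounds for the total size $T_\lambda$ of a single-type $\mathrm{Po}(\lambda)$ process with $0<\lambda<1$. Put
\[
\Lambda=\lambda-1-\log\lambda\asymp(1-\lambda)^2\log(2+1/\lambda).
\]
By the Borel distribution and Stirling's formula,
\[
\Prob(T_\lambda=r)=\frac{e^{-\lambda r}(\lambda r)^{r-1}}{r!}\asymp\lambda^{-1}r^{-3/2}e^{-\Lambda r}.
\]
It follows that for $L\ge2$
\begin{equation}\label{borel}
C^{-1}(1-\lambda)e^{-C\Lambda L}\le\Prob(T_\lambda\ge L)\le CL^{-1/2}e^{-\Lambda L/2}.
\end{equation}
For the upper bound use $\lambda^{-1}\le e^{\Lambda+1}$. For the lower bound sum over $L'\le r\le2L'$, where $L'=\max\{L,(1-\lambda)^{-2}\}$.

\begin{proof}[Proof of Theorem~\ref{rows}]
Take $f=(1,\dots,1)$, so that $\theta\sim2\varepsilon n\to\infty$. The size of $\D^i$ lies stochastically between $T_{1-2\varepsilon}$ and $T_{1-\varepsilon/2}$. By~\eqref{borel}, Condition~\eqref{B} holds if and only if $\varepsilon^2\theta\to\infty$, that is, if and only if $\varepsilon^3n\to\infty$. The dual row sums give $g_i\sim1/\varepsilon$, so $\nu_i\sim n_i/n$ by~\eqref{nu}. Hence~\eqref{Cut} is the stated cut condition.
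\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Condition~\eqref{new} implies $\varepsilon n_2\to\infty$. So does~\eqref{twolaw}, because it forces some component other than $\LL_1$ to contain a vertex of type $2$. By Theorem~\ref{rows}, both statements also imply $\varepsilon^3n\to\infty$. We may therefore assume these two limits. Then~\eqref{twolaw} is the same as~\eqref{typelaw}, and we apply Corollary~\ref{types}. Since $\kappa_1\to\infty$, \eqref{resist} gives~\eqref{Bi} for $i=1$.

Write $\mu=\mu_{2,1}$, and note that $\mu_{1,2}=\mu n_2/n_1\le\mu$. Under $\Prob_*$ the root has either type with probability $1/2$. A stem starting with type $i$ ends before changing type with probability
\begin{equation}\label{stay}
(1+o(1))\,\frac{\varepsilon}{\varepsilon+\mu_{i,3-i}}.
\end{equation}
It suffices to treat two cases.

\emph{Case 1: $\mu=O(\varepsilon)$.} Here $\omega\asymp c_{1,2}$, and~\eqref{new} is equivalent to $c_{1,2}\to\infty$. This is sufficient by~\eqref{easy}. It is necessary by~\eqref{Cut}, since~\eqref{stay} shows that $\nu_1$ and $\nu_2$ are bounded away from $0$.

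\emph{Case 2: $\mu/\varepsilon\to\infty$.} Let $\lambda=\lambda_{2,2}$, so that $1-\lambda\sim\mu$ and $\omega\asymp\mu^2x_2$. The individuals of $\D^2$ whose whole line of ancestry has type $2$ form a tree of size $T_\lambda$. If $\lambda=0$, we put $T_\lambda=1$ and $\Lambda=\infty$. The third condition in~\eqref{new} is equivalent to
\begin{equation}\label{logcond}
\Lambda x_2/\log(\mu/\varepsilon)\to\infty .
\end{equation}
It implies the second condition. This is clear if $\mu_{2,2}\ge1/2$, and otherwise $\omega\asymp x_2\to\infty$.

If~\eqref{twolaw} holds, then~\eqref{Bi} and~\eqref{borel} give $\mu e^{-C\delta\Lambda x_2}=o(\varepsilon)$ for every constant $\delta>0$. This proves~\eqref{logcond}.

Conversely, assume~\eqref{new}. By~\eqref{easy} we may suppose that $c_{1,2}$ is bounded. Then $\mu_{1,2}=O(1/(\varepsilon^2n))=o(\varepsilon)$. By~\eqref{stay}, the stem whp reaches type $1$ and ends there. So $\nu_1\to1$ and~\eqref{Cut} holds.

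It remains to check~\eqref{Bi} for $i=2$. Write $Y_2(\D^2)=T_\lambda+Y'$. We have $x_2^{-1/2}=o(\mu)$, so~\eqref{borel} and~\eqref{logcond} give $\Prob(T_\lambda\ge\delta x_2/2)=o(\varepsilon)$. Each individual counted by $Y'$ has a first and a last ancestor of type $1$. Splitting its line of ancestry at these ancestors gives
\[
\E Y'=\frac{\lambda_{2,1}}{1-\lambda}\cdot\E Y_1(\D^1)\cdot\frac{\lambda_{1,2}}{1-\lambda}=O\Big(\frac{\mu_{1,2}}{\varepsilon\mu}\Big)=O\Big(\frac{n_2}{\varepsilon n}\Big).
\]
By Markov's inequality, $\Prob(Y'\ge\delta x_2/2)=O(1/(\varepsilon^2n))=o(\varepsilon)$. This proves~\eqref{Bi}.
\end{proof}

\section{Discussion}

The restriction to a fixed number of types cannot be removed from Theorem~\ref{main}, even if $k$ grows arbitrarily slowly. Take $k\to\infty$ types of size $N\ge k$ and let $f=(1,\dots,1)$. Put $a_{i,i}=2/N$ and $a_{i,i+1}=a_{i+1,i}=(\log\log k)/N^2$, and let all other entries vanish. Then $\theta\asymp n$, and the dual processes have bounded expected size, so~\eqref{B} holds. Every non-trivial cut has conductance $\Omega(\log\log k)$, so~\eqref{Cut} holds uniformly. However, two consecutive types have no edge between them with probability $1/\log k$, independently for all such pairs. Hence whp $L_1=o(n)$.

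The bounds in~\eqref{two-bounds} and Lemma~\ref{compare} do hold for every $k$, and it would be interesting to find the right cut condition when $k$ grows. For fixed $k$, we have not determined the fluctuations of $W_1$ or the order of $W_2$ under Conditions~\eqref{B} and~\eqref{Cut}.

\end{document}
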